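\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ran}{ran}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\ppgamma}{\pp_{\Gamma(\theta,\sigma)}}
\newcommand{\PPgamma}{\PP_{\Gamma(\theta,\sigma)}}

\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Compactness for Pseudopowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
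\begin{abstract}
We give a short proof of Eisworth's theorem that the supremum defining $\pp_{\Gamma(\mu,\sigma)}(\mu)$ is attained whenever it is regular, for $\aleph_0<\sigma=\cf(\sigma)\leq\cf(\mu)<\mu$. We do the same for the covering theorem for elementary submodels on which it rests. The cover is obtained by applying a single operation $\omega$ times to a set of ordinals.
\end{abstract}
\keywords{pcf theory, pseudopowers, covering numbers, compactness}
\subjclass[2020]{03E04}
\maketitle

\section{Background and Definitions}

The subject of this note is a compactness property of Shelah's pseudopowers~\cite{cardarith}. The only prerequisite is the basic pcf theory found in Abraham and Magidor~\cite{AM}, and the facts we take from it are stated at the end of this section.

Throughout, $\mu$ is a singular cardinal, and $\sigma$ and $\theta$ are cardinals with
\begin{equation}
\label{standing}
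\aleph_0<\sigma=\cf(\sigma)\leq\cf(\mu)<\theta\leq\mu.
\end{equation}
We write $\reg$ for the class of infinite regular cardinals, and ``bounded'' always means bounded in~$\mu$. For $A\subseteq\mu\cap\reg$, let $\pcf^*(A)$ be the set of all true cofinalities $\tcf(\prod B/J)$ where
\begin{itemize}
\item $B\subseteq A$ and $|B|<\theta$, and
\item $J$ is a proper $\sigma$-complete ideal on $B$ containing the bounded subsets of~$B$.
\end{itemize}
When $A$ is progressive (that is, $|A|<\min(A)$) and cofinal in $\mu$, this is the set called $\pcf_{\Gamma^*(\theta,\sigma)}(A)$ in~\cite{ei}. The pseudopower is defined by
\begin{equation}
\PPgamma(\mu)=\pcf^*(\mu\cap\reg)\quad\text{and}\quad\ppgamma(\mu)=\sup\PPgamma(\mu).
\end{equation}
Compactness refers to the following question, which has content only when the supremum is weakly inaccessible.

\begin{question}
\label{q}
If $\ppgamma(\mu)$ is regular, does it belong to $\PPgamma(\mu)$?
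\end{question}

Eisworth~\cite[Theorem~7]{ei} proved that the answer is yes for $\theta=\mu$. He derived this from a covering theorem for elementary submodels~\cite[Theorem~4]{ei}, the subject of his section ``Main Theorem''. We reprove both results in full: the covering theorem is Theorem~\ref{cover} below, and the compactness theorem is Theorem~\ref{compact}.

We know of three earlier routes from cofinal families in products to coverings.
\begin{itemize}
\item The first is Shelah's original proof of the cov vs.\ pp Theorem~\cite[II, 5.4]{cardarith}. In outline (we describe it from memory), an uncovered set gives rise to a $\sigma$-complete ideal. One takes an upper bound for the set which has covered range and is minimal modulo this ideal, and then analyzes the cofinalities of its values.\footnote{The Analytical Guide~\cite[6.4]{guide} refers to this theorem for attainment of the supremum when the second and third arguments of $\cov$ agree. We claim no novelty for the statement of Theorem~\ref{compact}.}
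\item The second is~\cite[IX, 3.5]{cardarith}, whose proof has a gap (see~\cite[\S6]{513}) that is partly repaired in~\cite{ei}. It builds two interleaved sequences of Skolem hulls and compares their traces on~$\mu$.
\item The third is Eisworth's recent proof of the cov vs.\ pp Theorem~\cite[\S\S2--3]{ei2}. It sorts the cells of a sequence of partitions into three classes, and refines the partitions along a tree so that the cell containing a given point drops in cardinality. That machinery has further applications which we do not treat.
\end{itemize}

Our argument is closest to the first and third. Lowering a covered upper bound is Shelah's idea, and descending separately at each point is also the principle of~\cite{ei2}. What we add is that the single operation
\begin{equation}
Y\longmapsto Y\cup c[Y\times S]
\end{equation}
on sets of ordinals does all the work, where $c$ lists a cofinal sequence for each ordinal. The covering argument then needs no quotient by an ideal, no Skolem hulls, and no partitions or trees. It also applies directly to $\theta=\mu$, whereas~\cite{ei} assumes that $\theta$ is regular and below~$\mu$. This shortens the passage to compactness: Lemma~\ref{local} takes the place of Sections~2--4 and Lemma~6.3 of~\cite{ei}, and we do not use the theorem that $\PPgamma(\mu)$ is an interval of regular cardinals.

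Here are the facts about the generators $B_\lambda[A]$ that we need. They are due to Shelah; see~\cite[\S4]{AM}. An ideal is tacitly restricted to the index set of the product in which it appears.

\begin{proposition}
\label{basic}
Let $A$ be a progressive set of regular cardinals, with generators $\langle B_\lambda[A]:\lambda\in\pcf(A)\rangle$.
\begin{enumerate}
\item Each $\prod B_\lambda[A]$ has a pointwise cofinal subset of cardinality~$\lambda$.
\item If $J$ is a proper ideal on a set $B\subseteq A$, then there is a $\lambda\in\pcf(A)$ such that $C=B\cap B_\lambda[A]$ is not in $J$ and $\tcf(\prod C/J)=\lambda$.
\end{enumerate}
\end{proposition}

For (2), recall that finitely many generators cover $A$, and take the least $\lambda$ with $B\cap B_\lambda[A]\notin J$. The earlier generators generate $J_{<\lambda}[A]$, so a scale of length $\lambda$ in $\prod B_\lambda[A]/J_{<\lambda}[A]$ restricts to a scale in $\prod C/J$.

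Applying (2) to the bounded ideal on a progressive cofinal subset of $\mu\cap\reg$ of size $\cf(\mu)$ shows that $\PPgamma(\mu)$ is non-empty. Its members are regular and greater than~$\mu$, since any fewer than $\mu$ functions in $\prod B$ have a common bound on a tail of~$B$.

\section{On $\pcf^*(A)$ and $\ppgamma(\mu)$}

This section contains two standard estimates, which we prove for completeness.

\begin{definition}
Let $A\subseteq\mu\cap\reg$. A family $F\subseteq\prod A$ is {\em $(\theta,\sigma)$-cofinal modulo bounded sets} if for every $B\in[A]^{<\theta}$ and $g\in\prod B$ there are $\eta<\mu$ and $F_0\in[F]^{<\sigma}$ such that
\begin{equation}
\label{dominate}
(\forall\rho\in B\setminus\eta)(\exists f\in F_0)\,[g(\rho)<f(\rho)].
\end{equation}
We write $d(A)$ for the least cardinality of such a family.
\end{definition}

The first estimate combines versions of~\cite[IX, 3.2]{cardarith} and~\cite[6.7F]{430} in which bounded sets are ignored from the start.

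\begin{lemma}
\label{local}
If $A\subseteq\mu\cap\reg$ and $|A|<\mu$, then $d(A)\leq\sup(\Lambda)$ for some $\Lambda\subseteq\pcf^*(A)$. If $|A|<\theta$, we may take $|\Lambda|<\sigma$.
\end{lemma}
\begin{proof}
Removing a bounded set does not change $d(A)$, and $d(\emptyset)=0$, so we may assume $A$ is progressive.

We first show that every $B\in[A]^{<\theta}$ is covered by a bounded set together with fewer than $\sigma$ generators $B_\lambda[A]$ with $\lambda\in\pcf^*(A)$. The subsets of $B$ having such a cover form a $\sigma$-complete ideal $J$ containing the bounded sets. If $B\notin J$, take $\lambda$ and $C$ from Proposition~\ref{basic}(2). Then $C$ and $J$ witness $\lambda\in\pcf^*(A)$, so $C\in J$ by the definition of~$J$. This is a contradiction.

Choose such a cover for each $B$, using the cover of $A$ itself throughout if $|A|<\theta$. Let $\Lambda$ be the set of indices that occur. For $\lambda\in\Lambda$, choose $F_\lambda\subseteq\prod A$ of cardinality $\lambda$ whose restrictions are cofinal in $\prod B_\lambda[A]$. Given $B$ and $g$, we obtain~(\ref{dominate}) by picking one function from $F_\lambda$ for each generator in the cover of~$B$. Thus $\bigcup_{\lambda\in\Lambda}F_\lambda$ witnesses $d(A)\leq\sup(\Lambda)$.
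\end{proof}

A family $\mathcal{P}$ is a {\em $\sigma$-cover} of $[\mu]^{<\theta}$ if each member of $[\mu]^{<\theta}$ is contained in a union of fewer than $\sigma$ sets from $\mathcal{P}$. The least cardinality of a $\sigma$-cover $\mathcal{P}\subseteq[\mu]^{<\mu}$ is $\cov(\mu,\mu,\theta,\sigma)$. The second estimate is the easy half of~\cite[II, 5.4]{cardarith}.

\begin{lemma}
\label{easy}
$\ppgamma(\mu)\leq\cov(\mu,\mu,\theta,\sigma)$.
\end{lemma}
\begin{proof}
Let $B$ and $J$ witness $\lambda\in\PPgamma(\mu)$, and let $\mathcal{P}\subseteq[\mu]^{<\mu}$ have cardinality less than~$\lambda$. For $Y\in\mathcal{P}$, define $f_Y\in\prod B$ by $f_Y(\rho)=\sup(Y\cap\rho)$ if $\rho>|Y|$, and $f_Y(\rho)=0$ otherwise. Choose $g\in\prod B$ with $f_Y<_J g$ for all $Y\in\mathcal{P}$. Then
\begin{equation}
\{\rho\in B:g(\rho)\in Y\}\in J
\end{equation}
for each $Y\in\mathcal{P}$. As $J$ is proper and $\sigma$-complete, $\ran(g)$ is not contained in a union of fewer than $\sigma$ sets from~$\mathcal{P}$.
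\end{proof}

\section{Main Theorem}

The proof in this section uses no pcf theory.

\begin{theorem}
\label{cover}
Let $\sigma$, $\theta$, and $\mu$ be as in~\textup{(\ref{standing})}, let $\chi$ be a sufficiently large regular cardinal, and let $M\prec H(\chi)$ with $\mu+1\subseteq M$. Suppose that
\begin{itemize}
\item[$\circledast$] for every $A\in M\cap[\mu\cap\reg]^{<\mu}$, the family $M\cap\prod A$ is $(\theta,\sigma)$-cofinal modulo bounded sets.
\end{itemize}
Then $M\cap[\mu]^{<\mu}$ is a $\sigma$-cover of $[\mu]^{<\theta}$.
\end{theorem}
\begin{proof}
Call a set {\em covered} if it is contained in a union of fewer than $\sigma$ members of $\mathcal{P}=M\cap[\mu+1]^{<\mu}$. A union of fewer than $\sigma$ covered sets is covered. Note that $\mathcal{P}$ contains $\{\mu\}$ and every ordinal $\eta<\mu$.

Fix a function $c:(\mu+1)^2\to\mu+1$ in $M$ such that, for each $\beta\leq\mu$, the sequence $\langle c(\beta,i):i<\cf(\beta)\rangle$ increasingly enumerates a cofinal subset of~$\beta$. (Here $\cf(\gamma+1)=1$ and $c(\gamma+1,0)=\gamma$.) If $Y$ and $S$ belong to $\mathcal{P}$, then so do the images $\cf[Y]$ and $c[Y\times S]$. Hence these images are covered whenever $Y$ and $S$ are.

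Let $X\in[\mu]^{<\theta}$. It suffices to show that $X$ is covered, since $Y\cap\mu\in M$ for all $Y\in\mathcal{P}$.

\begin{claim}
If $Y$ is covered and $\mu\in Y$, then there is a covered $Y'\supseteq Y$ such that
\begin{equation}
\min(Y'\setminus x)<\min(Y\setminus x)\quad\text{for all }x\in X\setminus Y.
\end{equation}
\end{claim}
\begin{proof}
For $x\in X\setminus Y$, let $\beta_x=\min(Y\setminus x)$ and $\rho_x=\cf(\beta_x)$, so $x<\beta_x$ and $\rho_x<\mu$. Choose $i_x<\rho_x$ with $x\leq c(\beta_x,i_x)$. We need only find a covered set $S$ meeting all the intervals $[i_x,\rho_x)$. Then $Y'=Y\cup c[Y\times S]$ works, because any $j\in[i_x,\rho_x)$ satisfies $x\leq c(\beta_x,j)<\beta_x$.

Let $\tau=|X|+\aleph_0<\mu$ and $B=\{\rho_x:\rho_x>\tau\}$. Then $|B|<\theta$, and
\begin{equation}
g(\rho)=\sup\{i_x:\rho_x=\rho\}
\end{equation}
defines a member of $\prod B$. Since $B\subseteq\cf[Y]$, it is contained in a union of fewer than $\sigma$ sets $A\in\mathcal{P}$, which we may intersect with $\mu\cap\reg$. Apply $\circledast$ to each of these $A$ and the restriction of $g$ to $B\cap A$, and pool the results. As $\sigma$ is regular and $\sigma\leq\cf(\mu)$, we obtain one $\eta\in[\tau,\mu)$ and a set $F\subseteq M$ of fewer than $\sigma$ functions, each with range in $\mathcal{P}$, such that
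\begin{equation}
\label{pool}
(\forall\rho\in B\setminus\eta)(\exists f\in F)\,[g(\rho)<f(\rho)<\rho].
\end{equation}
The set
\begin{equation}
S=\eta\cup\bigcup_{f\in F}\ran(f)
\end{equation}
is covered. If $\rho_x\leq\eta$, then $i_x\in S$. Otherwise $\rho_x\in B\setminus\eta$, and (\ref{pool}) gives an $f\in F$ with $f(\rho_x)\in S\cap[i_x,\rho_x)$.
\end{proof}

Now let $Y_0=\{\mu\}$ and $Y_{n+1}=Y_n'$. Every $x\in X$ lies in some $Y_n$, as otherwise the ordinals $\min(Y_n\setminus x)$ would decrease forever. So $X\subseteq\bigcup_{n<\omega}Y_n$, and this union is covered because $\sigma$ is uncountable.
\end{proof}

\section{Conclusions}

We apply Theorem~\ref{cover} to a model whose intersection with a regular cardinal is an ordinal, as in the proof of~\cite[Theorem~6]{ei}.

\begin{corollary}
\label{bound}
Suppose $\kappa>\mu$ is regular and $d(A)<\kappa$ for every $A\in[\mu\cap\reg]^{<\mu}$. Then
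\begin{equation}
\ppgamma(\mu)\leq\cov(\mu,\mu,\theta,\sigma)<\kappa.
\end{equation}
\end{corollary}
\begin{proof}
As the union of an $\omega$-chain, obtain $M\prec H(\chi)$ with $\mu+1\subseteq M$, $|M|<\kappa$, and $M\cap\kappa\in\kappa$. If $A\in M\cap[\mu\cap\reg]^{<\mu}$, then $M$ contains a family $F$ witnessing the value of $d(A)$. Since $|F|\in M\cap\kappa$, we have $|F|\subseteq M$ and hence $F\subseteq M$. Thus $\circledast$ holds, and Theorem~\ref{cover} gives $\cov(\mu,\mu,\theta,\sigma)\leq|M|<\kappa$. The other inequality is Lemma~\ref{easy}.
\end{proof}

\begin{theorem}[Compactness]
\label{compact}
Let $\mu$ be singular, and let $\sigma\leq\cf(\mu)$ be regular and uncountable. If $\kappa=\pp_{\Gamma(\mu,\sigma)}(\mu)$ is regular, in particular if it is weakly inaccessible, then $\kappa\in\PP_{\Gamma(\mu,\sigma)}(\mu)$.
\end{theorem}
\begin{proof}
Take $\theta=\mu$, and suppose $\PP_{\Gamma(\mu,\sigma)}(\mu)\subseteq\kappa$. For each $A\in[\mu\cap\reg]^{<\mu}$, Lemma~\ref{local} bounds $d(A)$ by the supremum of fewer than $\sigma$ cardinals below~$\kappa$. As $\kappa$ is regular and $\sigma<\mu<\kappa$, we get $d(A)<\kappa$. Corollary~\ref{bound} now gives $\pp_{\Gamma(\mu,\sigma)}(\mu)<\kappa$, a contradiction.
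\end{proof}

The two other applications of the covering theorem, \cite[Theorems~5 and~6]{ei}, follow in the same way for every $\theta$ allowed by~(\ref{standing}).

\begin{corollary}[Shelah]
$\cov(\mu,\mu,\theta,\sigma)=\ppgamma(\mu)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{local}, the hypothesis of Corollary~\ref{bound} holds for $\kappa=\ppgamma(\mu)^+$.
\end{proof}

\begin{corollary}[Eisworth]
\label{bad}
If $\kappa=\ppgamma(\mu)$ is regular and $\kappa\notin\PPgamma(\mu)$, then there is a progressive $A\subseteq\mu\cap\reg$ such that $\pcf^*(A)$ is a cofinal subset of~$\kappa$.
\end{corollary}
\begin{proof}
By Corollary~\ref{bound}, some $A\in[\mu\cap\reg]^{<\mu}$ has $d(A)\geq\kappa$, and after removing a bounded set it is progressive. We have $\pcf^*(A)\subseteq\PPgamma(\mu)\subseteq\kappa$, and $\sup\pcf^*(A)\geq\kappa$ by Lemma~\ref{local}.
\end{proof}

\section{Questions}

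The argument above does not settle Question~\ref{q} for $\theta<\mu$, which is Question~2 of~\cite{ei}. The set $A$ in Corollary~\ref{bad} may have cardinality at least $\theta$, and then the second part of Lemma~\ref{local} is not available.

The uncountability of $\sigma$ was used only in the last sentence of the proof of Theorem~\ref{cover}. For $\sigma=\aleph_0$ that proof covers $X$ by countably many sets from $M$, while Lemma~\ref{easy} calls for finitely many. So we do not know the answer to the following relative of Question~3 of~\cite{ei}.

\begin{question}
Does Theorem~\ref{compact} hold for $\sigma=\aleph_0$?
\end{question}

\end{document}
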